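\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\title[Powers of generic ideals and general projections]{The Hilbert series of powers of generic ideals and maximal rank for general projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I\subset\bC[x_1,\ldots,x_n]$ be generated by $r$ general forms of degree $d$, and let $k\ge2$. We determine the Hilbert series of $\bC[x_1,\ldots,x_n]/I^k$ for every $d$ as soon as $r\ge(3nk)^n$. It is the series that Fr\"oberg's conjecture predicts for $\binom{r+k-1}{k}$ general forms of degree $dk$. For fixed $n$, this settles all powers at once when $r$ exceeds a constant times $(\log d/\log\log d)^n$. In a range of the same kind, we prove that general projections of the $d$-uple embedding of any projective variety have maximal rank. We also obtain Nicklasson's conjecture for sufficiently many forms, and the Weak Lefschetz property for the quotients by $I^k$.
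\end{abstract}

\maketitle

\section{Introduction}

Let $S=\bC[x_1,\ldots,x_n]$, $n\ge2$, and let $I$ be an ideal generated by $r$ general forms of degree $d$. What is the Hilbert series of $S/I^k$? For $k=1$, Fr\"oberg \cite{Froberg} conjectured that it is $[(1-t^d)^r/(1-t)^n]$, where the brackets delete the first nonpositive term and everything after it. This is a theorem for $n\le3$ (\cite{Anick}, \cite{Froberg}) and for $r\le n+1$ (\cite{Stanley}), and there are results in individual degrees (\cite{HL}, \cite{Aubry}, \cite{Nenashev}, \cite{BDL}).

Much less is known for $k\ge2$. The case $r\le n$ is treated in \cite{GVT}. Boij, Fr\"oberg and Lundqvist \cite{BFL} posed the problem for $r>n$ and studied the case $r=n+1$. The ideal $I^k$ is generated by
\[
\tau(r,k)=\binom{r+k-1}{k}
\]
products of degree $dk$, and they showed that these products do not always behave like general forms. Fr\"oberg and Lundqvist \cite{FL} ask when they do. Boij and Conca \cite{BC} raise the corresponding question in degree $dk$, that is, for the subalgebra generated by the forms. For $n\ge3$ and $r\ge n+2$ we know of no general result.

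Our main result, Theorem~\ref{tm:main}, is that for all $n$, $d$ and $k\ge2$, the Hilbert series of $S/I^k$ is
\[
\left[\frac{(1-t^{dk})^{\tau(r,k)}}{(1-t)^n}\right]
\qquad\text{whenever } r\ge(3nk)^n.
\]
The bound does not involve $d$. Thus, for given $n$ and $k$, the problem is solved for all degrees and all but finitely many $r$. For given $n$ and $d$, the number $r$ of independent generators can be as large as $\binom{d+n-1}{n-1}$, and we obtain the series of \emph{all} the powers $I^k$, $k\ge2$, except for $O((\log d/\log\log d)^n)$ values of $r$ (Corollary~\ref{cor:all}). Some lower bound on $r$ is necessary (Remark~\ref{rmk:bound}), and we do not determine the series in the remaining cases.

In degree $dk$ this is a question about the hypersurfaces that contain a general projection of a Veronese variety. For curves, such maximal rank theorems are due to Hirschowitz \cite{Hirschowitz}, Ballico and Ellia (\cite{BE3}, \cite{BEN}) and Larson \cite{Larson}, and they hold also in projective spaces of small dimension. We prove a maximal rank theorem for an arbitrary projective variety of any dimension, projected to $\bP^{r-1}$ with $r$ at least a power of $\log d$ (Corollary~\ref{cor:proj}).

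Nicklasson \cite{Nicklasson} conjectured that $k$'th powers of general forms of degree $d\ge2$ give the same Hilbert series as general forms of degree $dk$; see \cite{Nenashev} and \cite{DH} for partial results. We prove this when the number of forms exceeds a bound that is independent of $d$ (Corollary~\ref{cor:nick}). In the last section we deduce the Weak Lefschetz property (WLP) for $S/I^k$.

The proof is a dimension count on an incidence variety, a method that in this subject goes back to Hochster and Laksov \cite{HL}. We count linear functionals $\phi$ that vanish on $I^k$, rather than syzygies. Such a functional defines hypersurfaces $\phi(ag^k)=0$ in the space of forms $g$ of degree $d$, and these contain the span of the generators of $I$. If $I^k$ is smaller than expected, the hypersurfaces contain too many linear spaces, and this forces a large singular locus. We then show that too few functionals have such a large singular locus.

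Throughout, $m=n-1$ and $N_j=\dim S_j$. So $N_j=\binom{j+m}{m}$ for $j\ge0$, and $N_j=0$ for $j<0$. The Hilbert series of a graded algebra $A$ is written $A(t)$.

\section{Powers of generic ideals}

It costs nothing to treat a sum $J=I_1^k+\cdots+I_p^k$, where each $I_j$ is generated by $r$ forms of degree $d$ and the $pr$ forms are general. We fix $d\ge1$, and we work in degree $q=dk+e$, where $e\ge0$.

\subsection{Linear spaces on hypersurfaces}

In this subsection $R$ is any standard graded $\bC$-algebra, $J$ is formed in $R$, and $k\ge2$. For $\phi\in R_q^*$ and a subspace $E\subseteq R_e$, put
\[
F_r(\phi,E)=\{(f_1,\ldots,f_r)\in R_d^r \;:\; \phi(E\cdot\langle f_1,\ldots,f_r\rangle^k)=0\}.
\]
Its codimension is taken in $R_d^r$, and is the least codimension of a component.

\begin{lm}\label{lm:failure}
Let $M=p\,\tau(r,k)\dim R_e$, and suppose that $\dim J_q<\min(M,\dim R_q)$. Then there is an irreducible closed set $Y\subseteq R_q^*$, of dimension $D\ge1$, such that $D+M>\dim R_q$ and
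\[
p\cdot\codim F_r(\phi,R_e)<\min(D,M)\qquad\text{for general }\phi\in Y.
\]
\end{lm}

\begin{proof}
Let $c=\dim R_q-\dim J_q$, so that $c\ge1$ and $c+M>\dim R_q$. Over the open subset of $R_d^{pr}$ where $J_q$ has its generic dimension, the functionals that vanish on $J_q$ form a vector bundle $Z$ of rank $c$. Let $Y$ be the closure of the image of $Z$ in $R_q^*$. It contains a vector space of dimension $c$, so $D\ge c$.

The fiber of $Z$ over a general $\phi\in Y$ has dimension $pr\dim R_d+c-D$, and it lies in $F_r(\phi,R_e)^p$. Hence $p\cdot\codim F_r(\phi,R_e)\le D-c$. Finally, $D-c<D$ and $D-c\le\dim R_q-c<M$.
\end{proof}

The next lemma bounds the same codimension from below. It uses a singular locus of the type introduced by Birch \cite{Birch}. For $\dim E=1$ it is close to the theorem of Beheshti and Riedl \cite{BR} on the dimension of Fano schemes, whose proof also adds one dimension at a time and produces the same factor $2$. We need a version for linear systems that remains useful when the Fano scheme is larger than expected.

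\begin{lm}\label{lm:fano}
Let $E\ne0$. Suppose that for every nonzero $a\in E$ the cone
\[
\Sigma_a=\{g\in R_d \;:\; \phi(Eg^k)=0,\ \phi(ag^{k-1}R_d)=0\}
\]
has codimension at least $\gamma$ in $R_d$. Then
\[
\codim F_r(\phi,E)\ge\min\Bigl(\tau(r,k)\dim E,\ \frac{r\gamma}{2k}\Bigr).
\]
\end{lm}

\begin{proof}
Write $F_i=F_i(\phi,E)$ and $\rho_i=\codim F_i$, where $F_0$ is a point and $\rho_0=0$. We claim that
\begin{equation}\label{eq:step}
\rho_i-\rho_{i-1}\ge\min\bigl(\tau(i,k-1)\dim E,\ \gamma/2\bigr)\qquad\text{for } i\ge1.
\end{equation}
Let $T=\bC[y_1,\ldots,y_i]$. For $f\in R_d^i$, define
\[
\lambda_f\colon E\otimes T_{k-1}\longrightarrow R_d^*,\qquad \lambda_f(Q)(h)=\phi(Q(f)h).
\]
Let $Z$ be a component of $F_i$ of codimension $\rho_i$, and let $\alpha$ be the largest rank of $\lambda_f$ for $f\in Z$.

Take $f\in Z$ where this rank is attained. The fiber of $F_i\to F_{i-1}$ through $f$ is defined by the equations $\phi(P(f_1,\ldots,f_{i-1},g))=0$ in $g$, where $P\in E\otimes T_k$. Their differentials at $g=f_i$ are the functionals $\lambda_f(\partial P/\partial y_i)$. Since $\partial/\partial y_i$ maps $T_k$ onto $T_{k-1}$, these span a space of dimension $\alpha$. So the fiber has dimension at most $\dim R_d-\alpha$ at $f$, and
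\begin{equation}\label{eq:alpha}
\rho_i-\rho_{i-1}\ge\alpha.
\end{equation}
This proves \eqref{eq:step} if $\alpha=\tau(i,k-1)\dim E$.

Otherwise, choose a subspace $\Lambda\subseteq E\otimes T_{k-1}$ of dimension $\alpha+1$. It meets $\ker\lambda_f$ nontrivially for every $f\in Z$, so the set of $(f,[Q])\in Z\times\bP(\Lambda)$ with $\lambda_f(Q)=0$ has dimension at least $\dim Z$. Projecting to $\bP(\Lambda)$, we find $Q\ne0$ such that the cone
\[
G_Q=\{f\in F_i \;:\; \lambda_f(Q)=0\}
\]
has dimension at least $\dim Z-\alpha$.

The points $[Q]\in\bP(E\otimes T_{k-1})$ with this property form a closed set, by semicontinuity of fiber dimension. This set is stable under $\GL_i$, because $F_i$ is. By Borel's fixed point theorem it contains a highest weight vector. As $T_{k-1}$ is irreducible and $\GL_i$ acts trivially on $E$, we may therefore take $Q=a\otimes y_i^{k-1}$ with $a\ne0$. Then $G_Q\subseteq F_{i-1}\times\Sigma_a$, which gives $\rho_i+\alpha\ge\rho_{i-1}+\gamma$. Adding this to \eqref{eq:alpha}, we get $2(\rho_i-\rho_{i-1})\ge\gamma$, and \eqref{eq:step} follows.

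For $i\le r$, the right hand side of \eqref{eq:step} is at least
\[
\frac{\tau(i,k-1)}{\tau(r,k-1)}\min\bigl(\tau(r,k-1)\dim E,\ \gamma/2\bigr).
\]
Now sum over $i$, using $\sum_{i=1}^r\tau(i,k-1)=\tau(r,k)$ and $\tau(r,k)/\tau(r,k-1)=(r+k-1)/k\ge r/k$.
\end{proof}

\subsection{Functionals with a large singular locus}

We return to the polynomial ring, and in this subsection we allow any $k\ge1$. Let $E\subseteq S_e$ and $L\subseteq S_d$ be subspaces. We call $\phi\in S_q^*$ \emph{singular on $(E,L)$} if there are nonzero $a\in E$ and $g\in L$ with
\begin{equation}\label{eq:sing}
\phi(Eg^k)=0\qquad\text{and}\qquad\phi(ag^{k-1}L)=0.
\end{equation}
For $0\le\sigma<N_e$ and $0\le\nu<N_d$, let $\cD=\cD_{e,k}(\sigma,\nu)$ be the set of $\phi$ that are singular on every pair $(E,L)$ with $\dim E=\sigma+1$ and $\dim L=\nu+1$. It is closed and stable under $\GL_n$. Our aim is to bound its dimension.

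\begin{lm}\label{lm:borel}
There is a subspace $U\subseteq S_q$ of codimension $\dim\cD$ with the following properties.
\begin{enumerate}
\item $U$ is spanned by monomials, and if $z$ is a monomial with $x_nz\in U$, then $x_iz\in U$ for all $i$.
\item For every pair $(E,L)$ with $\dim E=\sigma+1$ and $\dim L=\nu+1$, there are nonzero $a\in E$ and $g\in L$ with $ag^k\in U$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $Y$ be a component of $\cD$ of largest dimension. It is stable under the connected group $\GL_n$. For a smooth point $\phi\in Y$, let $U_\phi\subseteq S_q$ be the annihilator of the tangent space $T_\phi Y$. The closure $\Gamma$ of the set of all $U_\phi$ in the Grassmannian is a projective variety stable under $\GL_n$.

Fix $(E,L)$. We use the standard computation of the conormal space to a discriminant. The triples $(\phi,a,g)\in Y\times(E\setminus0)\times(L\setminus0)$ that satisfy \eqref{eq:sing} form a variety which maps onto $Y$. Choose a component that dominates $Y$, and a general point $(\phi,a,g)$ on it. By generic smoothness, each $\dot\phi\in T_\phi Y$ lifts to a tangent vector $(\dot\phi,\dot a,\dot g)$, where $\dot a\in E$ and $\dot g\in L$. The function $\phi(ag^k)$ vanishes on the component, so
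\[
\dot\phi(ag^k)+\phi(\dot a g^k)+k\,\phi(ag^{k-1}\dot g)=0.
\]
The last two terms are zero by \eqref{eq:sing}. Hence $ag^k\in U_\phi$.

Containing some $ag^k$ with $[a]\in\bP(E)$ and $[g]\in\bP(L)$ is a closed condition on a subspace. Thus every member of $\Gamma$ satisfies (2). By Borel's theorem some member of $\Gamma$ is Borel-fixed, and in characteristic zero such a subspace satisfies (1).
\end{proof}

We need the following consequence of Macaulay's theorem \cite{Macaulay}, which says that among the subspaces of $S_e$ of a given dimension, the lex segment generates the smallest ideal in every degree. Let $S'=\bC[x_2,\ldots,x_n]$ and $N'_j=\dim S'_j$.

\begin{lm}\label{lm:macaulay}
Let $W\subseteq S_e$ be a nonzero subspace of codimension at most $\sigma$. For $j\ge e$ we have
\[
\dim\,(S/(W))_j\le(e+1)\frac{\sigma}{N_e}N'_j.
\]
\end{lm}

\begin{proof}
First, if $K\subseteq S'$ is a monomial ideal and $h$ is the Hilbert function of $S'/K$, then $h(i)/N'_i$ is nonincreasing. Indeed, count the pairs $(z,x_l)$, where $z$ is a monomial of degree $i$ and $x_lz\notin K$, each with weight equal to the exponent of $x_l$ in $x_lz$. This gives $(i+1)h(i+1)\le(i+m)h(i)$, while $N'_{i+1}/N'_i=(i+m)/(i+1)$.

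We may assume that $W$ is a lex segment. For $0\le i\le e$, let $\pi_i$ be the proportion of the monomials of $x_1^iS'_{e-i}$ that lie outside $W$. Then $\pi_0\ge\cdots\ge\pi_e=0$. By the first paragraph, at most $\pi_iN'_{j-i}\le\pi_iN'_j$ monomials of $x_1^iS'_{j-i}$ lie outside $(W)$. All multiples of $x_1^e$ lie in $(W)$. Hence $\dim(S/(W))_j\le N'_j\sum_i\pi_i$.

Both $\pi_i$ and $N'_{e-i}$ are nonincreasing in $i$, so Chebyshev's sum inequality gives
\[
\sigma\ge\sum_{i=0}^e\pi_iN'_{e-i}\ge\frac{N_e}{e+1}\sum_{i=0}^e\pi_i.\qedhere
\]
\end{proof}

\begin{lm}\label{lm:dim}
Let $\cD=\cD_{e,k}(\sigma,\nu)$.
\begin{enumerate}
\item If $e=0$, then $\dim\cD\le k^m\nu$.
\item If $q\ge10m^2(e+m)$, then $\dim\cD\le(2mk)^m\nu+\dfrac{\sigma N_q}{4N_e}$.
\item If $d/2\le e\le d$ and $\sigma=\nu$, then $\dim\cD\le2\nu\,(2m(k+1))^m$.
\end{enumerate}
\end{lm}

\begin{proof}
Setting $x_n=1$, we identify the monomials of degree $j$ with the points of
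\[
\Delta_j=\{v\in\mathbb Z_{\ge0}^m \;:\; v_1+\cdots+v_m\le j\}.
\]
Inequalities and integer parts of vectors are taken coordinatewise. Let $U$ be as in Lemma~\ref{lm:borel}, and let $O\subseteq\Delta_q$ be the set of monomials outside $U$. Then $|O|=\dim\cD$. By Lemma~\ref{lm:borel}(1), if $v\in O$ and $0\le z\le v$, then $z\in O$. We will use repeatedly that the fibers of $v\mapsto\lfloor v/l\rfloor$ have at most $l^m$ elements.

(1) There are at most $\nu$ points $u\in\Delta_d$ with $ku\in O$. Otherwise, let $L$ be spanned by $\nu+1$ of them. For nonzero $g\in L$, the leading monomial of $g^k$ lies in $O$, contrary to Lemma~\ref{lm:borel}(2). Since $v\in O$ implies $k\lfloor v/k\rfloor\in O$, we get $|O|\le k^m\nu$.

For (2) and (3), choose $E$ and $L$ as the row spaces, in the monomial bases, of matrices whose maximal minors are all nonzero. Lemma~\ref{lm:borel}(2) gives nonzero $a$ and $g$ with $ag^k\in U$. By the choice of $E$ and $L$,
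\[
|\Delta_e\setminus\supp a|\le\sigma\qquad\text{and}\qquad|\Delta_d\setminus\supp g|\le\nu.
\]
We claim that
\begin{equation}\label{eq:box}
\text{there are no $v\in O$, $w\in\supp a$ and $u\in\supp g$ with } m(w+ku)\le v.
\end{equation}
The argument is the one behind the Brian\c con--Skoda theorem for monomial ideals. Suppose that $v,w,u$ exist, and put $\ell(z)=\sum_iz_i/(v_i+1)$. Order $\mathbb Z^m$ by the value of $\ell$, breaking ties lexicographically. Let $w'$ and $u'$ be the least elements of $\supp a$ and $\supp g$. Then $z=w'+ku'$ is the least element of $\supp(ag^k)$, so $z\notin O$. On the other hand,
\[
\ell(z)\le\ell(w+ku)\le\ell(v)/m<1.
\]
This forces $z\le v$, and hence $z\in O$. The contradiction proves \eqref{eq:box}.

(2) The hypothesis gives $e\le q/10$, so $q\le2dk$. For $v\in O$, the point $u=\lfloor v/(2mk)\rfloor$ therefore lies in $\Delta_d$. There are at most $(2mk)^m\nu$ points $v$ with $u\notin\supp g$.

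Consider any other $v\in O$. Put $j=\lfloor q/(2m)\rfloor\ge e$ and $v'=\lfloor v/(2m)\rfloor\in\Delta_j$. Since $mku\le v/2$, it follows from \eqref{eq:box} that no $w\in\supp a$ satisfies $w\le v'$. So $v'$, as a monomial of degree $j$, lies outside the ideal generated by the monomials of $a$. By Lemma~\ref{lm:macaulay}, the number of these $v$ is at most $(2m)^m(e+1)\sigma N'_j/N_e$. Now
\[
(2m)^mN'_j\le2m\prod_{i=1}^{m-1}\frac{q+2mi}{i}
\le\frac{2m\,q^{m-1}}{(m-1)!}\exp(m^3/q)
\le\frac{2m^2}{q}\exp(m^3/q)\,N_q,
\]
because $N_q\ge q^m/m!$. By hypothesis $2m^2(e+1)/q\le1/5$ and $\exp(m^3/q)\le\exp(1/10)<5/4$. This proves (2).

(3) For $v\in O$, put $u=\lfloor v/(2m(k+1))\rfloor$. As $q\le(k+1)d$, the coordinate sum of $u$ is at most $d/2$, so $u\in\Delta_e\subseteq\Delta_d$. By \eqref{eq:box} with $w=u$, the point $u$ is missing from $\supp a$ or from $\supp g$. This leaves at most $2\nu$ possibilities for $u$.
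\end{proof}

\subsection{The Hilbert series}

From now on $k\ge2$. We first combine Lemmas~\ref{lm:failure} and~\ref{lm:fano}.

\begin{lm}\label{lm:contain}
In the situation of Lemma~\ref{lm:failure} with $R=S$, put $\theta=p\,\tau(r,k)$ and
\[
\sigma=\min\bigl(N_e,\lceil D/\theta\rceil\bigr)-1,\qquad
\nu=\lceil 2kD/(pr)\rceil-1.
\]
If $\nu<N_d$, then $Y\subseteq\cD_{e,k}(\sigma,\nu)$.
\end{lm}

\begin{proof}
Suppose not. Then a general $\phi\in Y$ is nonsingular on some pair $(E,L)$ of dimensions $\sigma+1$ and $\nu+1$. For nonzero $a\in E$, the cone $\Sigma_a$ of Lemma~\ref{lm:fano} meets $L$ only in $0$, so it has codimension at least $\nu+1$. Since $F_r(\phi,S_e)\subseteq F_r(\phi,E)$, that lemma gives
\[
p\cdot\codim F_r(\phi,S_e)\ge\min\Bigl((\sigma+1)\theta,\ \frac{pr(\nu+1)}{2k}\Bigr)\ge\min(\theta N_e,D).
\]
This contradicts Lemma~\ref{lm:failure}.
\end{proof}

\begin{tm}\label{tm:sum}
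Let $k\ge2$ and $\theta=p\,\tau(r,k)$, and suppose that
\[
pr\ge4k(2mk)^m\qquad\text{and}\qquad\theta\ge(33m^2)^m.
\]
Then the ideal $J=I_1^k+\cdots+I_p^k$ satisfies $\dim J_q=\min(\theta N_{q-dk},N_q)$ for all $q$, and
\[
(S/J)(t)=\left[\frac{(1-t^{dk})^\theta}{(1-t)^n}\right].
\]
\end{tm}

\begin{proof}
The inequality $\dim J_q\le\min(\theta N_{q-dk},N_q)$ is clear. We prove equality by induction on $e=q-dk\ge0$. If $e\ge1$ and $\theta N_{e-1}\ge N_{q-1}$, then $J_{q-1}=S_{q-1}$ by induction, and so $J_q=S_q$. We may therefore assume that either $e=0$, or $e\ge1$ and $\theta<N_{q-1}/N_{e-1}$.

In the second case we have $q\ge10m^2(e+m)$. Indeed, suppose not. For $1\le i\le m$ we then have $q-1+i\le11m^2(e+m)$, and also $e-1+i\ge i(e+m)/(m+1)$. Hence
\[
\theta<\prod_{i=1}^m\frac{q-1+i}{e-1+i}\le(11m^2)^m\frac{(m+1)^m}{m!}\le(33m^2)^m,
\]
contrary to assumption. The last step uses $(m+1)^m/m!=\prod_{i=1}^m(1+1/i)^i\le3^m$. So in both cases Lemma~\ref{lm:dim}(1) or (2) applies. Moreover $q\le2dk$, which gives $N_q\le(2k)^mN_d$.

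Suppose that $\dim J_q<\min(\theta N_e,N_q)$. Take $Y$ and $D$ from Lemma~\ref{lm:failure}, and $\sigma$ and $\nu$ from Lemma~\ref{lm:contain}. Then
\[
\nu<\frac{2kD}{pr}\le\frac{D}{2(2mk)^m}.
\]
In particular $\nu<N_d$, since $D\le N_q$. By Lemmas~\ref{lm:contain} and~\ref{lm:dim},
\[
D\le(2mk)^m\nu+\frac{\sigma N_q}{4N_e}<\frac D2+\frac{\sigma N_q}{4N_e}.
\]
But $N_q<D+\theta N_e$, $\sigma<N_e$ and $\sigma\theta<D$, so
\[
\frac{\sigma N_q}{N_e}\le\frac{\sigma}{N_e}D+\sigma\theta\le2D.
\]
We get $D<D$, a contradiction. This proves the formula for $\dim J_q$.

For $q\ge dk$ the ratio $N_q/N_{q-dk}$ decreases with $q$, and for $q=2dk-1$ it is at most $2^m\le\theta$. Thus the numbers $N_q-\theta N_{q-dk}$ are first positive and then nonpositive, and the change takes place below degree $2dk$. Below degree $2dk$ they are the coefficients of $(1-t^{dk})^\theta/(1-t)^n$. This gives the series. Only finitely many degrees are involved, so one open set of forms works for all $q$.
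\end{proof}

No ideal generated by $\theta$ forms of degree $dk$ can be larger than $J$ in any degree. So $S/J$ has the same Hilbert series as the quotient by $\theta$ general forms of degree $dk$.

\begin{tm}\label{tm:main}
Let $n,k\ge2$ and $d\ge1$, and let $I\subset\bC[x_1,\ldots,x_n]$ be generated by $r\ge(3nk)^n$ general forms of degree $d$. Then
\[
(S/I^k)(t)=\left[\frac{(1-t^{dk})^{\binom{r+k-1}{k}}}{(1-t)^n}\right]
=\sum_{q\ge0}\max\bigl(0,\ N_q-\tau(r,k)N_{q-dk}\bigr)t^q.
\]
\end{tm}

\begin{proof}
We have $r\ge3nk(3nk)^m\ge4k(2mk)^m$ and $\tau(r,k)\ge r^2/2\ge(6n)^{2n}/2\ge(33m^2)^m$. Apply Theorem~\ref{tm:sum} with $p=1$.
\end{proof}

Taking $r=1$ in Theorem~\ref{tm:sum} instead, we obtain Nicklasson's conjecture for many forms.

\begin{cor}\label{cor:nick}
Let $k\ge2$, and let $g_1,\ldots,g_p$ be general forms of degree $d$, where $p\ge(3nk)^{2n}$. Then $S/(g_1^k,\ldots,g_p^k)$ has Hilbert series $[(1-t^{dk})^p/(1-t)^n]$, and this is also the series for $p$ general forms of degree $dk$.
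\end{cor}

\subsection{All powers at once}

Let $\kappa=\kappa(d)$ be the least integer $\kappa\ge2$ with $\kappa^\kappa\ge d$. It is asymptotic to $\log d/\log\log d$.

\begin{lm}\label{lm:stable}
\begin{enumerate}
\item Let $I$ be generated by forms of degree $d$ in a standard graded algebra $R$. If $I^k\supseteq R_{dk}$, then $I^{k+1}\supseteq R_{d(k+1)}$.
\item If $s\ge1$ and $r\ge s(3n\kappa)^n$, then $\tau(r,\kappa)\ge sN_{d\kappa}$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), we have $(I^{k+1})_{d(k+1)}=I_dR_{dk}=I_{d(k+1)}\supseteq(I^k)_{d(k+1)}=R_{d(k+1)}$. For (2),
\[
\tau(r,\kappa)\ge(r/\kappa)^\kappa\ge s(3n\kappa)^{m\kappa}\ge s(6^\kappa d)^m\ge s(d\kappa+1)^m\ge sN_{d\kappa}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:all}
Let $I\subset S$ be generated by $r\ge(3n\kappa(d))^n$ general forms of degree $d$. Then the formula of Theorem~\ref{tm:main} holds for every $k\ge2$. In particular, $I^k=(x_1,\ldots,x_n)^{dk}$ if and only if $\binom{r+k-1}{k}\ge\binom{dk+n-1}{n-1}$.
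\end{cor}

\begin{proof}
Theorem~\ref{tm:main} covers $2\le k\le\kappa$. Together with Lemma~\ref{lm:stable}, it shows that $I^k=(x_1,\ldots,x_n)^{dk}$ for all $k\ge\kappa$. This equality forces $\tau(r,k)\ge N_{dk}$, so the formula holds for these $k$ as well.
\end{proof}

\begin{rmk}\label{rmk:bound}
For fixed $k$, any bound on $r$ in Theorem~\ref{tm:main} must grow exponentially with $n$. Suppose that $r\ge2$ and $\tau(r,k)<(k+1)^{n-1}$. For large $d$ we have $\tau(r,k)N_d<N_{d(k+1)}$, so the formula would say that the products have no syzygy in degree $d(k+1)$. But they have Koszul-type syzygies there, as noted in \cite{BFL}. The formula can also fail in degree $dk$. This happens for $r=n+1$ (\cite{BFL}), and for the square of the ideal of eight general quadrics in four variables (\cite{BC}). We do not know whether the bound can be made independent of $k$.
\end{rmk}

\section{General projections}

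We now consider the degree $q=dk$. If $V$ is the span of the generators of $I$, then $(I^k)_{dk}=V^k$ is the image of $\Sym^kV$.

\subsection{The case of projective space}

Here the bound on $r$ can be improved. The following theorem answers the question of Boij and Conca for any fixed $n$ and $k$ and all large $d$, with no restriction on $r$.

\begin{tm}\label{tm:veronese}
Let $k\ge2$, and let $V\subseteq S_d$ be spanned by $r$ general forms. Then
\[
\dim V^k=\min\left(\binom{r+k-1}{k},\binom{dk+n-1}{n-1}\right)
\]
if $r\ge2k^n$. The same holds for every $r$ if $d$ is so large that $N_{dk}\ge\tau(2k^n,k)$.
\end{tm}

\begin{proof}
Let $r\ge2k^n$, and suppose that the formula fails. Apply Lemmas~\ref{lm:failure} and~\ref{lm:contain} with $p=1$ and $e=0$. We have $\nu<2kD/r\le D/k^m\le N_{dk}/k^m\le N_d$. So Lemma~\ref{lm:dim}(1) gives $D\le k^m\nu<D$, a contradiction.

If $N_{dk}\ge\tau(2k^n,k)$, then the $k$-fold products of $2k^n$ general forms are linearly independent by the first part. The same is then true for fewer forms.
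\end{proof}

\subsection{The general case}

Let $R$ be a standard graded $\bC$-algebra of Krull dimension $n\ge2$. Choose a Noether normalization $S\subseteq R$ by linear forms. Let $\omega_1,\ldots,\omega_s$ be homogeneous generators of $R$ as an $S$-module, of degrees $b_1,\ldots,b_s\le b$.

\begin{tm}\label{tm:ring}
Let $k\ge2$, $d\ge\max(2b,1)$ and $r\ge s(3nk)^n$. If $V\subseteq R_d$ is spanned by $r$ general elements, then
\[
\dim V^k=\min(\tau(r,k),\dim R_{dk}).
\]
\end{tm}

\begin{proof}
Suppose not, and take $Y\subseteq R_{dk}^*$ and $D$ from Lemma~\ref{lm:failure}, with $p=1$ and $e=0$. Put $\nu=\lceil2kD/r\rceil-1$, and let $\phi\in Y$ be general. By Lemmas~\ref{lm:failure} and~\ref{lm:fano}, the cone
\[
\Sigma=\{g\in R_d \;:\; \phi(g^{k-1}R_d)=0\}
\]
has a component $\Sigma_0$ of codimension less than $2kD/r$, hence at most $\nu$. For $g\in\Sigma_0$, the space
\[
K_g=\{h\in R_d \;:\; \phi(hg^{k-2}R_d)=0\}
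\]
is the Zariski tangent space at $g$ of the scheme given by the equations of $\Sigma$. So it also has codimension at most $\nu$.

Define $\phi_j\in S_{dk-b_j}^*$ by $\phi_j(z)=\phi(\omega_jz)$, and put $e_j=d-b_j$. Then $d/2\le e_j\le d$ and $dk-b_j=d(k-1)+e_j$. We claim that $\phi_j$ lies in a closed set of dimension at most $2\nu(2mk)^m$ that does not depend on $\phi$.

If $\nu\ge N_{e_j}$, we take the whole space, since $N_{dk-b_j}\le(2k)^mN_{e_j}$. Otherwise, let $E\subseteq S_{e_j}$ and $L\subseteq S_d$ be any subspaces of dimension $\nu+1$. There is a nonzero $g\in L\cap\Sigma_0$, and there is a nonzero $a\in E$ with $\omega_ja\in K_g$. These satisfy $\phi_j(Eg^{k-1})=0$ and $\phi_j(ag^{k-2}L)=0$. Thus $\phi_j\in\cD_{e_j,k-1}(\nu,\nu)$, and the claim follows from Lemma~\ref{lm:dim}(3).

The linear map $\phi\mapsto(\phi_1,\ldots,\phi_s)$ is injective, because the $\omega_j$ generate $R$. Hence
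\[
D\le2s\nu(2mk)^m<\frac{4sk(2mk)^m}{r}\,D\le D,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:proj}
Let $X$ be a complex projective variety of dimension $n-1\ge1$, with a very ample line bundle $\cO_X(1)$. There are constants $s$ and $d_0$ with the following property. If $d\ge d_0$ and
\[
s\,(3n\kappa(d))^n\le r\le h^0(\cO_X(d)),
\]
then a general $r$-dimensional subspace $V\subseteq H^0(\cO_X(d))$ embeds $X$ in $\bP^{r-1}$, and
\[
H^0(\cO_{\bP^{r-1}}(k))\longrightarrow H^0(\cO_X(dk))
\]
is injective or surjective for every $k\ge1$.
\end{cor}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $X$, with $s$ and $b$ as above. Choose $d_0\ge\max(2b,1)$ such that $R_j=H^0(\cO_X(j))$ for all $j\ge d_0$. The case $k=1$ is trivial, and Theorem~\ref{tm:ring} covers $2\le k\le\kappa$. Since $\dim R_{d\kappa}\le sN_{d\kappa}$, Lemma~\ref{lm:stable} shows that $V^k=R_{dk}$ for all $k\ge\kappa$. In particular $V^\kappa$ is a very ample linear system, and therefore so is $V$.
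\end{proof}

\section{The Weak Lefschetz property}

A graded algebra $A$ has the WLP if, for some linear form, all the multiplication maps $A_{q-1}\to A_q$ are injective or surjective. It is shown in \cite{BFL} that $S/(x_1^d,\ldots,x_n^d)^k$ fails the WLP when $n,d\ge3$ and $k\ge d^{n-2}$. Powers of ideals with many general generators behave differently.

\begin{tm}\label{tm:wlp}
Let $k\ge2$, and let $I\subset S$ be generated by $r$ general forms of degree $d$. If $r\ge(3nk)^n$ or $r\ge(3n\kappa(d))^n$, then $A=S/I^k$ has the WLP.
\end{tm}

\begin{proof}
Put $\tau=\tau(r,k)$ and $\delta_j=N'_j-\tau N'_{j-dk}$. Modulo $x_1$, the generators of $I$ become general forms in $S'$. Theorem~\ref{tm:main} or Corollary~\ref{cor:all}, applied in $n-1$ variables, shows that the cokernel of $\times x_1\colon A_{q-1}\to A_q$ has dimension $\max(0,\delta_q)$. For $n=2$ this is immediate. If $\delta_q\le0$, the map is surjective.

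Suppose that $\delta_q>0$. The ratio $N'_j/N'_{j-dk}$ is nonincreasing for $j\ge dk$, so $\delta_j>0$ for all $0\le j\le q$. Since $N_j-\tau N_{j-dk}=\delta_0+\cdots+\delta_j$, the same results in $n$ variables give $\dim A_q-\dim A_{q-1}=\delta_q$. This is the dimension of the cokernel, so the map is injective.
\end{proof}

\end{document}
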